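\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\hull}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Singular Positions of Assur Graphs\\ in the Plane and in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Servatius, Shai and Whiteley showed that a plane Assur graph has a position with a unique self-stress, non-zero on all edges, and a unique first-order motion, non-zero at all inner vertices. We determine every component of the set of singular positions. Outside codimension two, each singular position moves all inner vertices, and the positions stressing all edges fill exactly one irreducible hypersurface. The proof gives the complete factorization of the pure condition of any plane isostatic graph. In each dimension $d\ge3$ we show that the conjectured extension of their theorem to strongly $d$-Assur graphs is false, although it holds whenever some pin has degree one, and for body-bar frameworks.
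\end{abstract}

\section{Introduction}

Assur graphs are the minimal pinned isostatic graphs, the pieces into which engineers decompose a linkage~\cite{SSW1}. Servatius, Shai and Whiteley~\cite{SSW2} characterized them in the plane by the existence of one special realization. It has a unique self-stress, non-zero on every edge, and a unique first-order motion, non-zero at every inner vertex. We call such a realization \emph{fully singular}. Their theorem does not say how these realizations lie among all the singular ones, and its proof, by reciprocal diagrams, is confined to the plane.

Three conjectures address these limits. Conjecture~1 of~\cite{SSW2} says that if the only self-stress is non-zero on all edges, then the motion moves an end of every bar. The last section of~\cite{SSW2} conjectures that the theorem extends to spatial structures such as body-bar frameworks. Shai, Sljoka and Whiteley~\cite[\S1]{ShSlW} later introduced strongly $d$-Assur graphs and conjectured that they inherit the geometric properties found in~\cite{SSW2}.

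In this paper we first replace the existence theorem in the plane by a description of almost all singular positions (\S3). The determinant of the rigidity matrix of an Assur graph is a product of distinct irreducible polynomials. One of them has almost all its zeros fully singular, and each of the others belongs to a rigid subgraph (Theorem~\ref{main}). Outside a set of codimension two, \emph{every} singular position moves all inner vertices, whatever its self-stress. So Conjecture~1 holds, in a stronger form, outside codimension two. We also show that it fails in codimension exactly two.

We then turn to higher dimensions (\S4). A single pin of degree one is enough for the theorem to extend to strongly $d$-Assur graphs (Theorem~\ref{pendant}), and the same argument proves the body-bar extension. Without such a pin the extension is false for every $d\ge3$ (Theorems~\ref{counter} and~\ref{cone}).

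The plane results rest on a factorization of the pure condition of an arbitrary isostatic graph (Theorem~\ref{factor}). White and Whiteley~\cite{WW1} introduced this polynomial and related its factors to rigid subgraphs and to the supports of self-stresses. Jackson and Jord\'an~\cite{JJ} determined when three collinear joints make a plane framework flexible. Dubin and Peled~\cite{DP} recently factored the pure conditions of minimally weakly saturated graphs, where every factor is a bracket. Penne~\cite{Penne} studied irreducibility for graphs with no proper rigid subgraph. That case appears here as Corollary~\ref{mig}; we have not been able to consult~\cite{Penne}, and claim no priority for this corollary.

\section{Preliminaries}

Standard facts on rigidity can be found in~\cite{GSS}. Graphs are simple unless stated otherwise, and $d\ge2$. For self-stresses and motions, `unique' means unique up to a scalar.

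\subsection{Frameworks and typical configurations}

A \emph{configuration} $p$ assigns a point $p_i\in\C^d$ to each vertex $i\in V$. We allow complex points in order to factor polynomials, and the dot product is bilinear. Given velocities $u_i$, the \emph{strain} on a pair $ij$ is
\[ \eps_{ij}=(p_i-p_j)\cdot(u_i-u_j). \]
The rigidity matrix maps velocities to the strains on the edges. Its kernel consists of the (first-order) \emph{motions}, and its row dependencies are the \emph{self-stresses}. A graph is \emph{rigid at $p$} if all its motions are \emph{trivial}, that is, induced by infinitesimal isometries. A \emph{$p$-circuit} is a minimal set of edges with dependent rows, regarded as a graph without isolated vertices.

If $d+2$ points in general position have the affine dependency $\lambda$, so that $\sum\lambda_i=0$, $\sum\lambda_ip_i=0$ and all $\lambda_i\ne0$, then for all velocities
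\begin{equation}\label{simplex}
\sum_{i<j}\lambda_i\lambda_j\eps_{ij}=0 .
\end{equation}

Put $\delta(p)=d|V|-\operatorname{trdeg}_{\Q}\Q(p)$. We call $p$ \emph{generic} if $\delta(p)=0$ and \emph{typical} if $\delta(p)\le1$. A restriction of a typical configuration is typical. If $\delta(p)=1$, the polynomials over $\ol{\Q}$ vanishing at $p$ are the multiples of one irreducible polynomial $f$, and we call $p$ a \emph{generic zero} of $f$. Every irreducible $f$ has generic zeros, and each minor of a rigidity matrix vanishes at all of them or at none. We factor polynomials over $\ol\Q$, so the factors stay irreducible over $\C$, and we identify proportional factors. We write $W(f)$ for the set of vertices whose coordinates occur in $f$.

The \emph{bracket} of $d+1$ vertices is the determinant that vanishes when their points are affinely dependent. Brackets are distinct irreducible polynomials. Hence in a typical configuration at most one bracket vanishes. The points of a typical configuration are also distinct.

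\subsection{Pinned frameworks and Assur graphs}

A \emph{pinned graph} $G=(I,P;E)$ has inner vertices $I\neq\emptyset$ and pins $P$. Every edge has an inner end and every pin meets an edge. Pins have velocity zero, so the rigidity matrix has $d|I|$ columns. The graph is \emph{$d$-isostatic} if this matrix is square and its determinant $D_G$ is not the zero polynomial. The zeros of $D_G$ are the \emph{singular} configurations.

A $d$-isostatic pinned graph is \emph{$d$-Assur} if no proper pinned subgraph is $d$-isostatic. It is \emph{strongly $d$-Assur} if, at a generic configuration, deleting any edge allows a motion of all inner vertices~\cite{ShSlW}. The second property implies the first, because an isostatic subgraph stays at rest when an edge outside it is deleted. For $d=2$ they coincide, and we simply say \emph{Assur}.

The adjugate of the rigidity matrix has a vector entry $A_{v,e}$ for each inner vertex $v$ and edge $e$. At a non-singular configuration, the velocities $u^e_v=A_{v,e}/D_G$ have strain $1$ on $e$ and $0$ on all other edges. So $G$ is strongly $d$-Assur if and only if no $A_{v,e}$ is identically zero.

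At a singular configuration the adjugate vanishes unless the motion $u$ and the self-stress $\omega$ are unique. If they are unique, then $A_{v,e}=c\,\omega_eu_v$ with $c\ne0$. Thus a singular $p$ is fully singular if and only if every $A_{v,e}(p)$ is non-zero. This proves the following lemma.

\begin{lemma}\label{adj}
Let $p$ be a fully singular configuration of a $d$-isostatic pinned graph $G$. Then $G$ is strongly $d$-Assur. Moreover, if $f$ is an irreducible factor of $D_G$ vanishing at $p$, then all generic zeros of $f$ are fully singular.
\end{lemma}

By~\cite{SSW1}, a $2$-isostatic pinned graph is Assur if and only if identifying its pins gives a generic circuit (possibly a doubled edge). This leads to a quick form of the existence theorem of~\cite{SSW2}.

\begin{lemma}\label{exist}
If $G$ is an Assur graph, then $D_G$ has an irreducible factor whose generic zeros are fully singular.
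\end{lemma}

\begin{proof}
Put all pins at the origin and the inner vertices in generic position. The self-stresses are those of the circuit obtained by identifying the pins, so there is a unique one and it is non-zero on all edges. The matrix is square, so the rotation about the origin is the unique motion. Now apply Lemma~\ref{adj}.
\end{proof}

\subsection{Isostatic graphs and pure conditions in the plane}

By Laman's theorem~\cite{Laman}, a graph is generically independent in the plane if and only if every non-empty set $F$ of edges satisfies $|F|\le2|V(F)|-3$. It is a \emph{Laman graph} if in addition $|E|=2|V|-3$; it is then generically rigid. Deleting any edge from a generic circuit leaves a Laman graph. Note that $K_{3,4}$ is generically dependent.

Let $H$ be a Laman graph. A \emph{block} of $H$ is a Laman subgraph, possibly a single edge. We use the following standard facts.
\begin{enumerate}
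\item Blocks are induced subgraphs. If two blocks share at least two vertices, their union and intersection are blocks. So every set $X$ of at least two vertices lies in a smallest block $\hull{X}=\hull{X}_H$.
\item If $ij$ is not an edge, then $\hull{i,j}+ij$ is a generic circuit.
\item If $a$ has degree three, its neighbours can be named $x,y,z$ so that $xy$ is not an edge and $H-a+xy$ is a Laman graph.
\end{enumerate}

For a block $B$, let $H/B$ be the pinned graph formed by the edges outside $B$, with the vertices of $B$ pinned. The \emph{pure condition} of $H$ is $C_H=D_{H/e}$, which up to sign does not depend on the edge $e$~\cite{WW1}. For a single edge we put $C_H=1$. A typical $p$ is a zero of $C_H$ exactly when $H$ is dependent at $p$, or equivalently not rigid at $p$. Choosing $e$ in $B$ makes the matrix block triangular, so
\begin{equation}\label{product}
C_H=\pm\, C_B\,D_{H/B}.
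\end{equation}
If $B$ is rigid at a typical $p$, then every self-stress of $H/B$ extends uniquely to one of $H$. Indeed, the corresponding combination of strains depends only on the velocities in $B$ and vanishes on trivial motions, so it is a unique combination of the rows of $B$.

Let $a$ have degree three, with neighbours $x,y,z$ as in fact~3. When $p_a$ is the midpoint of $p_x$ and $p_y$, the rows $ax$ and $ay$ add up to half the row $xy$. Expanding along the columns of $a$ gives
\begin{equation}\label{mid}
C_H\big|_{p_a=(p_x+p_y)/2}=\pm\tfrac14\,[xyz]\,C_{H-a+xy}.
\end{equation}

Now fix the vertices other than $a$ in real generic position. Pinning an edge at $a$ shows that $C_H$ has degree at most two in $p_a$. It vanishes at the non-collinear points $p_x,p_y,p_z$. Its zero set, \emph{the conic of $a$}, is therefore either a smooth conic with real points, or a pair of distinct real lines, one of which passes through two of $p_x,p_y,p_z$.

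\section{Singular Realizations in the Plane}

Throughout this section $d=2$. We first compare typical configurations with generic ones, then factor the pure condition, and finally apply the result to Assur graphs.

\subsection{Dependencies at typical configurations}

The first step is to show that a single algebraic condition can create a self-stress only on a generically rigid graph.

\begin{theorem}\label{circuits}
Let $p$ be typical. Then
\begin{enumerate}
\item[(i)] every $p$-circuit is generically rigid; and
\item[(ii)] a generically independent graph contains at most one $p$-circuit.
\end{enumerate}
In particular, the rank of any graph at $p$ is at least its generic rank minus $\delta(p)$.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of vertices.

First we show that (i), for at most $n$ vertices, implies (ii) for $n$ vertices. We may assume that the graph is a Laman graph $H$ and that $p$ is a generic zero of some $f$. By (i), each $p$-circuit in $H$ is a block $B$. Then $f$ divides $C_B$, so $W(f)\subseteq V(B)$. The non-zero polynomial $C_B$ is invariant under translations, so none of its factors involves just one vertex. Hence $|W(f)|\ge2$, and every $p$-circuit in $H$ contains the block $\hull{W(f)}$. If there were two $p$-circuits, circuit elimination would give one that misses an edge of this block. This proves (ii). The bound on the rank follows by applying (ii) to a generic basis.

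Now assume the theorem for fewer than $n$ vertices. Suppose that $H=(V,E)$ is a $p$-circuit on $n$ vertices that is not generically rigid. It contains no generic circuit, since it would equal that circuit. So $H$ is generically independent and $|E|\le2n-4$, which gives
\[ \sum_{v\in V}(4-\deg v)\ge8 . \]
No vertex has degree one. Call a vertex of degree at most three \emph{bad} if it and its neighbours include a collinear triple. There is at most one collinear triple $S$. By equilibrium, a vertex of degree two forms $S$ with its neighbours. A bad vertex outside $S$ has neighbourhood exactly $S$. So if some vertex has degree two, all bad vertices lie in $S$. Otherwise at most three bad vertices lie outside $S$, because $H$ contains no $K_{3,4}$. In either case the bad vertices contribute at most $6$ to the sum. Hence there is a vertex $a$ of degree three which, with its neighbours $x,y,z$, is in general position.

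Write $p_a=\lambda_xp_x+\lambda_yp_y+\lambda_zp_z$ with $\lambda_x+\lambda_y+\lambda_z=1$. Let $K$ be the multigraph obtained from $H-a$ by adding a new triangle $T$ on $x,y,z$. Scale the self-stress of $H$ to agree with~\eqref{simplex} on the three edges at $a$, and subtract. We obtain a self-stress of $K$ that is non-zero on every edge, and whose values on $T$ are proportional to $(\lambda_x^{-1},\lambda_y^{-1},\lambda_z^{-1})$.

Thus every edge of $K$ lies in a $p$-circuit of $K$. Each such circuit contains an edge of $T$, because $H-a$ is independent at $p$. Each is a parallel pair or, by induction, generically rigid. So $K$ is generically rigid.

Let $p'$ be the restriction of $p$ to $V-a$, and put $k=\Q(p')$ and $\delta'=\delta(p')$. By induction, the rank of $K$ at $p$ is at least $2n-5-\delta'$. The space of self-stresses of $K$ is defined over $k$; let $s$ be its dimension. The ratios of $\lambda_x^{-1},\lambda_y^{-1},\lambda_z^{-1}$ generate $k(p_a)$ over $k$, so
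\[ s-1\ \ge\ \operatorname{trdeg}_k k(p_a)\ =\ 2-\delta(p)+\delta'\ \ge\ 1+\delta' . \]
Therefore $|E|=|E(K)|\ge(2n-5-\delta')+(2+\delta')=2n-3$, a contradiction.
\end{proof}

The second step is that a single condition cannot make a generic circuit flexible.

\begin{theorem}\label{rigid}
A generic circuit is rigid at every typical configuration.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Suppose that the generic circuit $M$ has a non-trivial motion $u$ at a typical $p$. Choose a vertex $a$ of degree three, with neighbourhood $T=\{x,y,z\}$. Then $H=M-a$ is a Laman graph. The bars at $a$ are not all parallel, so $u$ is non-trivial on $H$. Hence the restriction $p'$ of $p$ to $H$ is not generic, and the coordinates of $p_a$ are algebraically independent over $k=\Q(p')$.

By Theorem~\ref{circuits}, the motions of $H$ form a space of dimension four, and this space is defined over $k$. After scaling $u$ and adding a trivial motion, we may assume that $u$ has coordinates in $k$ on $H$.

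We claim that $u$ is trivial on $T$. The three equations
\[ (p_a-p_i)\cdot u_a=(p_a-p_i)\cdot u_i\qquad(i\in T) \]
have a solution $u_a$. So the determinant of their augmented matrix vanishes, and it must vanish identically as a polynomial in $p_a$. At the midpoint of $p_i$ and $p_j$ it equals $\pm\frac14[xyz]\eps_{ij}$. This proves the claim when $T$ is not collinear.

If $T$ is collinear, let $\mu$ be its affine dependency, with entries in $k$. Then $\sum\mu_i(p_a-p_i)\cdot u_i=0$ identically in $p_a$, so $\sum\mu_iu_i=0$ and $\sum\mu_i\,p_i\cdot u_i=0$. Write $p_i=p_0+t_ib$. The first equation gives $u_i=u_0+t_iw$ for some $u_0,w$. The second then reads $(\sum\mu_it_i^2)\,b\cdot w=0$. The $t_i$ are distinct, so $b\cdot w=0$, and the claim follows.

Subtracting a trivial motion, assume that $u$ vanishes on $T$. For distinct $i,j\in T$, either $\hull{i,j}_H$ is an edge, or it forms with $ij$ a generic circuit smaller than $M$, of which $u$ is a motion. By induction $u$ is trivial on $\hull{i,j}_H$, and hence zero there. These three blocks brace the three pairs of $T$, so their union is generically rigid. Adding $a$ and its three edges to the union gives a generically dependent subgraph of $M$, so the union is all of $H$. Thus $u$ vanishes on $H$, a contradiction.
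\end{proof}

\subsection{Factoring the pure condition}

Let $H$ be a Laman graph and $f$ an irreducible factor of $C_H$. By Theorem~\ref{circuits}, at the generic zeros of $f$ the graph $H$ contains exactly one circuit, and it is a block. We denote it by $H_f$. Three lemmas will show that these blocks index the factors.

\begin{lemma}\label{hull}
$H_f=\hull{W(f)}_H$.
\end{lemma}

\begin{proof}
We have seen that $H_f$ contains $B=\hull{W(f)}$. If $B\ne H_f$, glue two copies of $H_f$ along $B$. The result is generically rigid and has the Laman number of edges, so it is a Laman graph. All variables of $f$ belong to $B$, so both copies are circuits at a generic zero of $f$. This contradicts Theorem~\ref{circuits}(ii).
\end{proof}

\begin{lemma}\label{squarefree}
$C_H$ has no repeated factor. Each irreducible factor is real up to a scalar, and its real zero set has codimension one.
\end{lemma}

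\begin{proof}
We show by induction that each irreducible factor $f$ is simple and has a real generic zero. This suffices. At such a zero the complex conjugate of $f$ also vanishes, so it is proportional to $f$, and the gradient of $f$ does not vanish.

There is nothing to prove for a single edge. If a vertex $a$ has just two neighbours $x,y$, then $C_H=\pm[axy]\,C_{H-a}$ and induction applies.

Otherwise at least six vertices have degree three, and at most three of them have the same neighbourhood. Choose one, $a$, whose neighbours $x,y,z$ satisfy $f\ne[xyz]$. If $a\notin W(f)$, then by~\eqref{mid} any power of $f$ dividing $C_H$ divides $C_{H-a+xy}$, and induction applies. If $a\in W(f)$, then $f$ cuts out the conic of $a$ or one of its two lines. The conic is not a double line, so $f$ is simple. Each of its components has uncountably many real points, so $f$ has a real generic zero.
\end{proof}

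\begin{lemma}\label{unique}
If $f$ and $g$ are irreducible factors of $C_H$ with $H_f=H_g$, then $f=g$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and may assume that $H=H_f=H_g$. If a vertex $a$ has just two neighbours $x,y$, then equilibrium at $a$ gives $f=[axy]=g$. Otherwise choose a vertex $a$ of degree three, with neighbours $x,y,z$. The block $B=\hull{x,y,z}$ contains $a$, since otherwise $H$ would be generically dependent.

\emph{Case 1: $B=H$.} Add a new vertex $a'$ adjacent to $x,y,z$. The resulting graph $M$ contains a unique generic circuit. That circuit uses all three edges at $a'$, and deleting $a'$ from it leaves a block containing $x,y,z$. So the circuit is $M$ itself.

If $a\notin W(f)$, then both $M-a'$ and $M-a$ are circuits at a generic zero of $f$. Then $M$ has two independent self-stresses and is not rigid, contrary to Theorem~\ref{rigid}. So $a\in W(f)$, and likewise $a\in W(g)$.

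If $f\ne g$, they cut out the two lines of the conic of $a$. We may assume that $f$ gives the line through $p_x$ and $p_y$. A generic point of this line gives a generic zero of $f$ at which equilibrium forces zero stress on $az$. This contradicts $H_f=H$.

\emph{Case 2: $B\ne H$.} Let $U$ be the set of ends of the edges outside $B$. Since $H_f=H$, the factor $f$ does not divide $C_B$. By~\eqref{product} it divides $D_{H/B}$, and so $W(f)\subseteq U$.

Name the neighbours of $a$ so that $H'=H-a+xy$ is a Laman graph. Then $B'=B-a+xy$ is a block of $H'$, and $H'/B'=H/B$. Hence $f$ divides $C_{H'}$, and by Lemma~\ref{squarefree} it does not divide $C_{B'}$.

At a generic zero of $f$, the self-stress of $H$ restricts to a self-stress of $H'/B'$ that is non-zero on all edges. This extends to $H'$, because $B'$ is rigid. So $H'_f$ contains $U$, and Lemma~\ref{hull} gives $H'_f=\hull{U}_{H'}$. The same holds for $g$. By induction, $f=g$.
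\end{proof}

Call a Laman graph \emph{prime} if it has at least three vertices and is not the union of two proper blocks. For example, the prime blocks of the triangular prism are its two triangles and the prism itself.

\begin{theorem}\label{factor}
For each prime Laman graph $K$ there is a unique irreducible polynomial $f_K$ at whose generic zeros $K$ is a circuit. For every Laman graph $H$, up to a non-zero constant,
\[ C_H=\prod_{K\ \text{a prime block of}\ H} f_K , \]
and these factors are distinct.
\end{theorem}

\begin{proof}
By Lemmas~\ref{squarefree} and~\ref{unique}, it remains to show that the blocks $H_f$ are exactly the prime blocks.

Suppose that $H_f$ is the union of two proper blocks. They share at least two vertices, because $H_f$ is generically rigid. At a generic zero of $f$ both are independent, hence rigid. Then $H_f$ is rigid there, which is impossible for a dependent Laman graph. So $H_f$ is prime.

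Conversely, let $K$ be a prime block and $B$ a maximal proper block of $K$. An isostatic pinned subgraph of $K/B$ forms a block together with $B$, so $K/B$ is an Assur graph. Take the factor $f$ of $D_{K/B}$ given by Lemma~\ref{exist}. By~\eqref{product} and Lemma~\ref{squarefree}, $B$ is rigid at the generic zeros of $f$. So the self-stress of $K/B$ extends to $K$, and $K_f$ contains every edge outside $B$. Thus $K=B\cup K_f$. Since $K$ is prime, $K_f=K$, and hence $H_f=K$.
\end{proof}

\begin{corollary}\label{mig}
The pure condition of a Laman graph with at least three vertices is irreducible if and only if all its proper blocks are single edges.
\end{corollary}

\begin{proof}
Any other proper block gives a non-trivial factorization~\eqref{product}. If there is none, the whole graph is the only prime block.
\end{proof}

\subsection{The singular positions of an Assur graph}

We can now prove the main result. A block of a pinned graph $G=(I,P;E)$ means a Laman subgraph of the underlying graph $(I\cup P,E)$.

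\begin{theorem}\label{main}
Let $G$ be an Assur graph. Then
\[ D_G=F_G\prod_{K\ \text{a prime block of}\ G}f_K , \]
where the factors are distinct and irreducible over $\C$, and each has a real zero set of codimension one. There is an algebraic set $\Sigma$ of configurations, of codimension at least two, such that for every singular $p\notin\Sigma$:
\begin{enumerate}
\item there is a unique motion, and it is non-zero at every inner vertex;
\item there is a unique self-stress; its support is $E$ if $F_G(p)=0$, and is $E(K)$ if $f_K(p)=0$.
\end{enumerate}
Every fully singular configuration is a zero of $F_G$.
\end{theorem}

\begin{proof}
There are at least two pins, since otherwise $G$ could rotate. Form a ground $\Gamma$ by taking a new edge $oo'$ and joining every pin to both $o$ and $o'$. Then $\ol G=G\cup\Gamma$ is a Laman graph with $\ol G/\Gamma=G$, so $C_{\ol G}=\pm C_\Gamma D_G$. Lemma~\ref{squarefree} shows that $D_G$ has no repeated factor, and gives the statement on real zeros. We first observe:
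\begin{quote}
$(*)$ A block $B$ of $\ol G$ containing an inner vertex and two vertices of $\Gamma$ is all of $\ol G$.
\end{quote}
Indeed, $B\cup\Gamma$ is a block, so the edges of $B$ in $E$ form an isostatic pinned subgraph of $G$. Since $G$ is Assur, $B$ contains $E$, and hence all pins. The block $B\cap\Gamma$ then contains two pins, so it contains $o$ and $o'$. As blocks are induced, $B=\ol G$.

Let $f$ be an irreducible factor of $D_G$, and $p$ a generic zero of $f$ on the vertices of $\ol G$. Since $f$ does not divide $C_\Gamma$, the ground is rigid at $p$, and the self-stresses of $G$ correspond to those of $\ol G$. So $G$ has a unique self-stress, with support $E\cap E(\ol G_f)$. It therefore has a unique motion $u$, which we extend by zero to $\Gamma$.

Suppose that $u_v=0$ for an inner vertex $v$. By $(*)$ we have $\hull{v,o}=\ol G$, so $\ol G+vo$ is a generic circuit. But $u$ is a non-trivial motion of this circuit, contrary to Theorem~\ref{rigid}. So $u$ is non-zero at every inner vertex.

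The block $\ol G_f$ is not contained in $\Gamma$, so it has an inner vertex. By $(*)$, either it equals $\ol G$, or it has at most one vertex in $\Gamma$ and is a prime block of $G$. The first case occurs for at least one $f$ by Lemma~\ref{exist}, and for at most one by Lemma~\ref{unique}. This factor is $F_G$. Conversely, for each prime block $K$ of $G$, the polynomial $f_K$ divides $C_{\ol G}$. It does not divide $C_\Gamma$, because its circuit $K$ is not in $\Gamma$. So it divides $D_G$. This proves the factorization, and also statements 1 and 2 at generic zeros.

Let $\Sigma$ be the union of the sets $\{f=0,\ A_{v,e}=0\}$, where $f$ is an irreducible factor of $D_G$ and some coordinate of $A_{v,e}$ is not divisible by $f$. It has codimension at least two. At a zero of $f$ outside $\Sigma$, the same vectors $A_{v,e}$ vanish as at a generic zero. By \S2.2, statements 1 and 2 therefore hold there too.

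Finally, at any zero of $f_K$ the block $K$ carries a self-stress. By $(*)$, $K$ has at most one pin, so it misses an edge of $G$. Such a configuration is not fully singular.
\end{proof}

This gives a characterization of Assur graphs that involves no self-stress and no specially chosen position.

\begin{corollary}
A $2$-isostatic pinned graph is Assur if and only if, outside a set of configurations of codimension two, every non-zero motion moves all inner vertices.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{main}. If $G$ has a proper isostatic pinned subgraph $G'$, its matrix is block triangular. The determinant of the diagonal block complementary to $G'$ is non-constant. At each of its zeros there is a non-zero motion that vanishes on $G'$.
\end{proof}

\subsection{The exceptional positions}

Theorem~\ref{main} proves Conjecture~1 of~\cite{SSW2} outside $\Sigma$. The conjecture as stated is false, and the codimension of $\Sigma$ cannot be improved.

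\begin{theorem}
There is an Assur graph with a real configuration at which the self-stress is unique and non-zero on all edges, while the unique motion vanishes at both ends of a bar. For this graph, such configurations form a set of codimension exactly two.
\end{theorem}

\begin{proof}
Take inner vertices $1,2,3,4$ and pins $1',2',3'$, with edges
\[ 13,\ 14,\ 23,\ 24,\ 34,\ 11',\ 22',\ 33'. \]
This is a rigid body on three legs, so it is isostatic. Identifying the pins gives a wheel, so it is Assur. Put
\begin{gather*}
p_1=(0,0),\quad p_2=(1,1),\quad p_3=(1,0),\quad p_4=(0,1),\\
p_{1'}=(-2,-1),\quad p_{2'}=(2,2),\quad p_{3'}=(2,0).
\end{gather*}
The values $\omega_{13}=2$, $\omega_{34}=-1$ and $\omega_e=1$ on the other six edges are in equilibrium at each inner vertex. The body consists of two non-degenerate triangles, and its legs lie on three distinct lines through $p_1$. So the unique motion is the rotation about $p_1$, and the self-stress is also unique. Both ends of the bar $11'$ are at rest.

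By continuity the same holds at all nearby configurations with $[122']=[133']=0$. These form a set of codimension two, and Theorem~\ref{main} excludes codimension one.
\end{proof}

\section{Singular Realizations in Higher Dimensions}

By Lemma~\ref{adj}, a $d$-isostatic pinned graph with a fully singular realization must be strongly $d$-Assur. The conjectured extension of~\cite{SSW2} is the converse of this statement.

\subsection{A sufficient condition from a single pin}

The converse holds as soon as one bar has a pin to itself.

\begin{theorem}\label{pendant}
Let $G$ be a $d$-isostatic pinned graph with a pin $q$ of degree one. Then $G$ has a real fully singular realization if and only if it is strongly $d$-Assur. In that case, one is obtained from any real generic configuration by moving $q$ alone.
\end{theorem}

\begin{proof}
Let $G$ be strongly $d$-Assur, let $e_0=vq$ be the edge at $q$, and let $p$ be real and generic. Consider the velocities $u^e$ of \S2.2. For $e\ne e_0$, the vector $u^e_v$ is non-zero and perpendicular to $p_v-p_q$, while $u^{e_0}_v$ is not perpendicular to it. So $u^e_v$ and $u^{e_0}_v$ are linearly independent. We can therefore choose a real vector $b$ with
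\[ b\cdot u^{e_0}_v=0,\qquad b\cdot u^e_v\ne0\quad\text{for all } e\ne e_0 . \]
Move $q$ to $p_v-b$. The rows other than $e_0$ are unchanged and independent. So $u^{e_0}$, which moves all inner vertices, is now the unique motion. The unique self-stress $\omega$ has $\omega_{e_0}\ne0$. Applying $\omega$ to the strains of $u^e$ gives $\omega_e+\omega_{e_0}\,b\cdot u^e_v=0$, so $\omega_e\ne0$ for all $e$.
\end{proof}

In a \emph{body-bar} framework the vertices are rigid bodies, one of them is the ground, and each bar has its own two attachment points. Parallel bars are allowed. A motion gives an infinitesimal isometry to each body other than the ground. Put $N=\binom{d+1}2$. By Tay's theorem~\cite{Tay}, the bars are generically independent if and only if every non-empty set of bars spanning $m$ bodies has at most $N(m-1)$ members. An isostatic body-bar graph is \emph{Assur} if no proper subgraph containing the ground and another body is isostatic. The pure conditions of body-bar frameworks were studied in~\cite{WW2}.

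\begin{corollary}
In every dimension, an isostatic body-bar graph is Assur if and only if it has a real realization with a unique self-stress, non-zero on all bars, and a unique motion, which moves every body other than the ground.
\end{corollary}

\begin{proof}
Given such a realization, the argument for Lemma~\ref{adj} shows that the graph is Assur.

Conversely, let the graph be Assur and the realization generic. Then each $u^e$ moves every body $v$ other than the ground. Otherwise a new generic bar from $v$ to the ground would create a circuit avoiding $e$. By Tay's theorem, the rest of that circuit would be a proper isostatic subgraph containing $v$ and the ground.

Let $e_0$ join a body $v$ to the ground. As before, for $e\ne e_0$ the infinitesimal isometries $\xi=u^{e_0}_v$ and $\eta=u^e_v$ are linearly independent. Their values are then independent at almost every point. For if $\eta=\phi\,\xi$ on an open set where $\xi\neq0$, the symmetric part of the derivative gives $\xi\,\nabla\phi^{T}+\nabla\phi\,\xi^{T}=0$, so $\phi$ is locally constant. Reattach $e_0$ to $v$ at a point where this independence holds for all $e$, and choose its direction $b$ as in Theorem~\ref{pendant}. The rest of that proof applies unchanged.
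\end{proof}

\subsection{A counterexample in 3-space}

The example is assembled from rings of copies of $K_5$ minus two edges. The idea of closing such pieces into a ring, so that the distances across missing edges are fixed, comes from the rings of roofs studied by Cheng, Sitharam and Streinu~\cite{CSS}, who trace them to Tay. In our rings the missing edges all meet at a pin.

Take pins $q_1,q_2,q_3$ and inner vertices $v_1,v_2$ and $w_i,w_i'$ for $i=1,2,3$. \emph{Ring $i$} is built on the cyclic sequence $(v_1,w_i,v_2,w_i')$. For each of its four consecutive pairs $x,y$, add a \emph{cell}, consisting of two new inner vertices $s,t$ and the eight edges
\[ xy,\ xs,\ xt,\ ys,\ yt,\ st,\ sq_i,\ tq_i . \]
The resulting pinned graph $G_3$ has twelve cells, $32$ inner vertices and $96$ edges.

\begin{theorem}\label{counter}
The graph $G_3$ is strongly $3$-Assur, and has no fully singular realization, real or complex.
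\end{theorem}

\begin{proof}
Suppose that the five points $x,y,s,t,q_i$ of a cell are in general position, with affine dependency $\lambda$. Then~\eqref{simplex} reads
\begin{equation}\label{cell}
\lambda_{q_i}\big(\lambda_x\eps_{xq_i}+\lambda_y\eps_{yq_i}\big)=-\sum_{ab\ \text{an edge of the cell}}\lambda_a\lambda_b\,\eps_{ab}.
\end{equation}
The four cells of ring $i$ thus give a cyclic system of four equations for its four \emph{radial strains} $\eps_{xq_i}$, where $x\in\{v_1,w_i,v_2,w_i'\}$. Call the ring \emph{regular} if this system is non-singular. This means that the product of the ratios $\lambda_x/\lambda_y$ around the ring is not $1$. Moving the vertex $s$ of a cell changes the ratio of that cell and of no other. So at a generic configuration all rings are regular.

\emph{$G_3$ is isostatic.} For a motion at a generic configuration, all radial strains vanish. So $u_{v_k}$ is perpendicular to the three vectors $p_{v_k}-p_{q_i}$, and is zero for $k=1,2$. Next, $w_i$ and $w_i'$ are held by their bars to $v_1,v_2$ and their radial strains. Finally each $s$ and $t$ is held by its bars to $x,y,q_i$. Since $96=3\cdot32$, the graph is isostatic.

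\emph{$G_3$ is strongly $3$-Assur.} Let $u=u^e$ at a generic configuration. By symmetry assume that $e$ lies in ring $1$. The radial strains of rings $2$ and $3$ vanish. In ring $1$, three of the equations~\eqref{cell} are homogeneous and make the four radial strains non-zero multiples of one another. The fourth equation has a non-zero right side, so all four are non-zero. Hence $v_1,v_2,w_1,w_1'$ move, and $u_{v_k}$ is normal to the plane through $v_k,q_2,q_3$.

No other inner vertex lies in that plane. So every vertex joined to $v_1$ or $v_2$ by an edge other than $e$ also moves. This covers all remaining inner vertices, except for $s$ when $e=sv_k$ lies in a cell on the pair $v_k,w$.

In that case the other three cells of ring $1$ determine its radial strains up to a common scalar. The radial strains determine $u_{v_1}$ and $u_{v_2}$, and then $u_w$ by means of the bars $wv_1,wv_2$. So the direction of $u_w\ne0$ does not depend on $p_s$. By genericity $(p_w-p_s)\cdot u_w\ne0$, and the bar $sw$ forces $s$ to move.

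\emph{No realization is fully singular.} Otherwise, by Lemma~\ref{adj}, there is a fully singular $p$ that is typical. At most one set of four points of $p$ is coplanar.

Suppose that four of the five points of a cell are coplanar. Then the fifth lies off their plane, and one of the four is $s$ or $t$. The neighbours of that vertex are exactly the other four points of the cell, so equilibrium forces zero stress on its bar to the fifth point. This is excluded, so every cell is in general position.

If some ring were not regular, a non-trivial combination of its equations~\eqref{cell} would have zero left side. This would be a non-zero self-stress supported in that ring, which is also excluded. So all rings are regular, and all radial strains of the motion vanish. Since $v_1$ and $v_2$ both move, each is coplanar with $q_1,q_2,q_3$. We now have two coplanar quadruples, a contradiction.
\end{proof}

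\subsection{Extension to all higher dimensions}

To raise the dimension we use the classical correspondence between a framework and its cone~\cite{Wh}.

\begin{theorem}\label{cone}
For every $d\ge3$ there is a strongly $d$-Assur graph with no fully singular realization.
\end{theorem}

\begin{proof}
Let $G$ be such a graph in dimension $d$. Form $\hat G$ by adding a pin $o$ joined to all inner vertices. We show that $\hat G$ is such a graph in dimension $d+1$.

After a translation and a rotation, any configuration of $\hat G$ with distinct points has the form $\hat p_o=0$, $\hat p_i=h_i(p_i,1)$, with all $h_i\ne0$. The velocities with zero strain on the edges at $o$ are exactly those of the form $\hat u_i=h_i(u_i,-u_i\cdot p_i)$, with $u$ zero on the pins. For these,
\begin{equation}\label{coning}
\hat\eps_{ij}=h_ih_j\,\eps_{ij}\qquad(ij\in E).
\end{equation}
Hence $\hat G$ is isostatic, and at a generic configuration deleting an edge of $G$ moves all its inner vertices.

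Consider instead an edge $ox$. Start from the velocities $\hat u$ corresponding to
\[ u=\sum_{xj\in E}\big(h_x^{-1}-h_j^{-1}\big)\,u^{xj}, \]
and add $(0,\dots,0,1)$ to $\hat u_x$. This addition changes $\hat\eps_{xj}$ by $h_x-h_j$, so by~\eqref{coning} only $ox$ has non-zero strain. In particular $x$ moves. For every other inner vertex $v$, the vectors $u^{xj}_v$ are non-zero and do not depend on the $h_j$. So $u_v\ne0$ for generic $h$. Thus $\hat G$ is strongly $(d+1)$-Assur.

If $\hat G$ had a fully singular realization, then by Lemma~\ref{adj} it would have one with distinct points. By~\eqref{coning}, the framework $G(p)$ would have a unique motion, non-zero at all inner vertices. Its self-stress $h_ih_j\hat\omega_{ij}$ would be non-zero on all edges. This contradicts the choice of $G$.
\end{proof}

\section{Concluding comments}

\noindent{\bf Dead ends.}
As explained in~\cite{SSW2}, a driven linkage can reach a dead end only at a singular position of the associated isostatic graph. For an Assur graph, Theorem~\ref{main} separates almost all singular positions into two kinds. Either a rigid link is singular on its own and carries the whole self-stress, or the single irreducible condition $F_G=0$ holds and every bar is stressed. We have not studied which of these positions are dead ends.

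\medskip
\noindent{\bf Shared pins.}
Each pin of $G_3$ has degree eight, while one pin of degree one guarantees a fully singular realization. We do not know whether, in $3$-space, one pin of degree between two and seven is enough. Nor do we have a combinatorial description of the strongly $d$-Assur graphs for which the extension fails.

\medskip
\noindent{\bf Factoring in 3-D.}
The method of \S3 depends on the plane. Theorem~\ref{rigid} fails in $3$-space, where there are generically flexible circuits. The graph $G_3$ shows that the distinguished factor $F_G$ of Theorem~\ref{main} need not exist there, even for strongly $3$-Assur graphs.

\end{document}
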